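\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The Naor--Schechtman convolution constant]{The optimal constant in the
Naor--Schechtman convolution inequality is asymptotic to $\log p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiao, Luo, Zanin and Zhou proved the strong Naor--Schechtman convolution
inequality on $\Z_m^n$ with constant $p-1$ for $p\ge2$. We show that the optimal
constant lies between $\log p-\log\log p-O(1)$ and $\log p+O(1)$. The same holds
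for functions with values in any Banach space of finite cotype, and for the weaker
inequality originally proposed by Naor and Schechtman. The proof also shows that,
in every Banach space of finite cotype, Pisier's inequality on the discrete cube
holds with a constant independent of both the dimension and the exponent $p$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space, $\Omega=\{-1,1\}^n$, and $\delta$
is uniform on $\Omega$ and independent of all other variables. Finite sets carry
the uniform probability measure unless stated otherwise, and $\|\cdot\|_p$ is the
$L_p$ norm with respect to all variables that are not held fixed. Logarithms are
natural, and $C$ denotes a universal constant.

For $f:\Z_m^n\to X$ let $\cE_jf(x)=\frac12(f(x+e_j)+f(x-e_j))$. Put
$\cE=\prod_i\cE_i$ and $\cE^{(j)}=\prod_{i\ne j}\cE_i$. For $x\in\Z_m^n$ and
$\eps\in\Omega$ define
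\begin{gather*}
b_j(x)=\cE^{(j)}f(x+e_j)-\cE^{(j)}f(x-e_j),\\
H_f(x,\eps)=\cE f(x+\eps)-\cE f(x-\eps),\qquad
B_f(x,\eps)=\sum_{j=1}^n\eps_jb_j(x).
\end{gather*}
In their work on metric $X_p$ inequalities, Naor and Schechtman
\cite[Question 6.1]{NS} asked whether, for $X=\R$ and $2<p<\infty$,
\begin{equation}\label{weak}
\|H_f\|_p\le \tilde c\,\Big(\|B_f\|_p^p+\sum_{j=1}^n\|f(\cdot+e_j)-f\|_p^p\Big)^{1/p}
\end{equation}
with $\tilde c$ independent of $m$ and $n$. The \emph{strong} convolution
inequality is
\begin{equation}\label{strong}
\|H_f\|_p\le c\,\|B_f\|_p .
\end{equation}
Let $\tilde c_p^{\,m,n}(X)\le c_p^{m,n}(X)$ be the best constants in \eqref{weak}
and \eqref{strong}, and let $\tilde c_p(X)\le c_p(X)$ be their suprema over $m,n$.
The cases $m\in\{1,2,4\}$ are trivial, since then $\cE f(x+2e_j)=\cE f(x)$ and so
$H_f=0$.

For $y\in\Omega$ let $y^j$ be $y$ with its $j$th coordinate flipped, and let
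$\partial_ju(y)=\frac12(u(y)-u(y^j))$. We also consider Pisier's inequality
\cite{Pis} for $u:\Omega\to X$,
\begin{equation}\label{pisier}
\|u-\E u\|_p\le \mathsf P\,\Big\|\sum_j\delta_j\partial_ju\Big\|_p ,
\end{equation}
and write $\mathsf P_p(X)$ for the best constant valid for all $n$.

\subsection*{Previous results}
Jiao, Luo, Zanin and Zhou \cite{JLZZ} answered the question of Naor and Schechtman
by proving
\[
c_p(\R)\le\max\Big\{p-1,\frac1{p-1}\Big\}\quad(1<p<\infty),\qquad
c_1(\R)\le\frac\pi{\sqrt2}.
\]
They also showed, by an example on $\Z_3^n$, that there is no dimension-free bound
for $p=\infty$. Although it is not stated there, that example implies a logarithmic
lower bound for $c_p(\R)$. Combining an identity from \cite{JLZZ} with an
inequality of Ivanisvili and Volberg \cite[Theorem 4.1, Remark 4.2]{IV} gives
$c_p(X)=O_X(p)$ when $X$ has finite cotype.

Talagrand \cite{Tal} proved that $\mathsf P_p(\R)<\infty$. Ivanisvili, van Handel
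and Volberg \cite{IvHV} proved that $\mathsf P_p(X)<\infty$ if and only if $X$ has
finite cotype, with the bound $\mathsf P_p(X)=O_X(p)$. In \cite[Remark 4.3]{IV} the
bound $O(\sqrt p)$ is recorded for scalars and for $L_q$, $1\le q\le2$, and
$O_X(\sqrt p)$ is put forward as the expected bound in general. For $p=\infty$,
Wagner \cite{Wag} proved \eqref{pisier} with a universal constant. These are the
best bounds in terms of $p$ that we know of.

\subsection*{New results}
For $2\le q<\infty$ let $C_q(X)\in[1,\infty]$ be the best constant in the cotype
inequality $(\sum_j\|x_j\|^q)^{1/q}\le C_q(X)\|\sum_j\delta_jx_j\|_2$. Put
\[
\kappa(X)=\inf_{2\le q<\infty}q\,\big(1+\log C_q(X)\big).
\]
Thus $\kappa(\R)=2$, and $\kappa(X)<\infty$ exactly when $X$ has finite cotype.

\begin{thm}\label{main}
Let $1\le p<\infty$ and $m,n\in\mathbb N$.
\begin{enumerate}[\rm(i)]
\item $c_p^{m,n}(X)\le\min\{\log p+C\kappa(X),\ \log n+2\}$.
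\item If $m\notin\{1,2,4\}$ and $M=\min\{p,n\}\ge3$, then
$\tilde c_p^{\,m,n}(X)\ge\log M-\log\log M-7$.
\item If $m\notin\{1,2,4\}$ and $X$ does not have finite cotype, then
$c_p^{m,n}(X)\ge\log n-C$.
\end{enumerate}
In particular, for $X=\R$ and for every other space of finite cotype,
\[
\lim_{p\to\infty}\frac{c_p(X)}{\log p}=\lim_{p\to\infty}\frac{\tilde c_p(X)}{\log p}=1 .
\]
\end{thm}

The main new assertion is the bound $\log p+C\kappa(X)$. The bound in terms of $n$
is a form of an inequality of Hyt\"onen and Naor \cite{HN}. Parts (ii) and (iii)
adapt the example of \cite{JLZZ} to all nontrivial $m$ and to \eqref{weak}. We do
not decide whether the term $\log\log M$ in (ii) is necessary.

The upper bound comes from the following theorem on the cube.

\begin{thm}\label{cube}
Let $X$ have finite cotype, let $1\le p<\infty$, and let $u:\Omega\to X$.
\begin{enumerate}[\rm(a)]
\item If $g_1,\dots,g_n:\Omega\to X$ satisfy $\partial_jg_j=\partial_ju$ for every
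$j$, then
\[
\|u-\E u\|_p\le\big(\log p+C\kappa(X)\big)\Big\|\sum_j\delta_jg_j\Big\|_p .
\]
\item For $g_j=\partial_ju$ the term $\log p$ can be omitted. That is,
\[
\sup_{1\le p<\infty}\mathsf P_p(X)\le C\kappa(X).
\]
\end{enumerate}
\end{thm}

Part (b) is stronger than the bound expected in \cite{IV}. It is consistent with
subgaussian concentration, where the factor $\sqrt p$ comes from the Rademacher sum
on the right of \eqref{pisier}.

\subsection*{Method}
The heat semigroup formula of \cite{IvHV} loses nothing in $p$ when $\|u\|$ is
tested against a weight that changes by a bounded factor along each edge
(Section \ref{sec:heat}). The relevant weight $\|u\|^{p-1}$ need not have this
property. We therefore transport the measure $\|u\|^p$ along random geodesics to a
measure that does (Section \ref{sec:transport}). The $k$th step of the transport
costs about $e^{-k/p}/k$, and these costs add up to $\log p+O(1)$.

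Several ingredients have known origins. The target measure is one step of the
Jordan--Kinderlehrer--Otto scheme \cite{JKO}, taken with the Hamming cost. Optimal
couplings selected by entropy were used by Yancey \cite{Yan} and Samson \cite{Sam}
to study displacement convexity on graphs. The pairing of a point of a subcube with
its opposite point comes from Ollivier and Villani \cite{OV}. The use of the entropy
chain rule in Proposition \ref{smooth} follows Marton \cite{Mar}.

Apart from elementary inequalities, the proofs use two results as black boxes; see
\cite{HNVW} for both. The first is Kahane's inequality
$\|\sum\delta_jx_j\|_4\le C\|\sum\delta_jx_j\|_1$. The second is the Maurey--Pisier
theorem: a space without finite cotype contains $(1+\eta)$-isomorphic copies of
$\ell_\infty^d$ for all $d$ and all $\eta>0$.

\section{Rademacher sums}

The three lemmas of this section are standard in substance. We write
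$p'=p/(p-1)$, and $|\cdot|_p$ for $\ell_p$ norms with respect to counting measure.

\begin{lem}\label{riesz}
Let $p\ge2$, $x_1,\dots,x_n\in X$ and $N=\|\sum_j\delta_jx_j\|_p$.
\begin{enumerate}[\rm(a)]
\item $\|\sum_{j\in T}x_j\|\le2^{|T|/p}N$ for every $T\subseteq\{1,\dots,n\}$.
\item $\|\sum_ja_jx_j\|\le e\max\{|a|_\infty,|a|_2/\sqrt p\}\,N$ for every
$a\in\R^n$.
\item If $0\le a_j\le\theta$ and $\sum_ja_j\le1$, then
$\|\sum_ja_jx_j\|\le e(\theta+1/p)N$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|a|_\infty\le1$ and let $R=\prod_j(1+a_j\delta_j)\ge0$. Then
$\sum_ja_jx_j=\E[R\sum_j\delta_jx_j]$, and
$\|R\|_{p'}\le\|R\|_1^{1-2/p}\|R\|_2^{2/p}=\prod_j(1+a_j^2)^{1/p}$. Hence
$\|\sum_ja_jx_j\|\le\prod_j(1+a_j^2)^{1/p}N$. This gives (a), and by homogeneity it
gives (b). For (c), note that
$|a|_2/\sqrt p\le\sqrt{\theta/p}\le\max\{\theta,1/p\}$.
\end{proof}

For $0\le s\le1$ let $\zeta^s_1,\dots,\zeta^s_n$ be independent, equal to $1$ and
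to $-1$ with probability $s/2$ each, and equal to $0$ otherwise.

\begin{lem}\label{convex}
Let $\xi_1,\dots,\xi_n$ be real martingale differences for a filtration
$(\mathcal F_j)$. Suppose $|\xi_j|\le1$ and
$\E[\,|\xi_j|\mid\mathcal F_{j-1}]\le s\le1$. Then $\E\Phi(\xi)\le\E\Phi(\zeta^s)$
for every convex $\Phi:\R^n\to\R$.
\end{lem}

\begin{proof}
For convex $\phi:\R\to\R$ and $|a|\le1$ we have
$\phi(a)\le(1-|a|)\phi(0)+a_+\phi(1)+a_-\phi(-1)$. The conditional means of
$(\xi_j)_+$ and $(\xi_j)_-$ are equal and at most $s/2$. Since
$\phi(1)+\phi(-1)\ge2\phi(0)$, we get
$\E[\phi(\xi_j)\mid\mathcal F_{j-1}]\le\E\phi(\zeta_j^s)$. Take $\zeta^s$
independent of $\mathcal F_n$ and apply this for $j=n,n-1,\dots,1$ to the
$\mathcal F_{j-1}$-measurable convex function
$\phi(a)=\E_\zeta\Phi(\xi_1,\dots,\xi_{j-1},a,\zeta^s_{j+1},\dots,\zeta^s_n)$.
\end{proof}

Let $\omega(s)$ be the least constant such that
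$\|\sum_j\zeta_j^sx_j\|_4\le\omega(s)\|\sum_j\delta_jx_j\|_4$ for all finite
sequences in $X$. By Lemma \ref{convex}, $\omega$ is nondecreasing, and
$\omega(1)=1$.

\begin{lem}\label{cotype}
$I:=\int_0^1\omega(s)\,\frac{ds}s\le3\kappa(X)$.
\end{lem}

\begin{proof}
Fix $q$ with $C_q=C_q(X)<\infty$ and put $r=\max\{q,4\}\le2q$. Assign each index
$j$ independently and uniformly to one of $L$ classes. Let $S_i$ be the sum of
$\delta_jx_j$ over the $i$th class. Each $S_i$ has the law of
$\sum_j\zeta_j^{1/L}x_j$. For new independent signs $\sigma_i$, the sum
$\sum_i\sigma_iS_i$ has the law of $\sum_j\delta_jx_j$. Moreover
\[
\frac1L\sum_i\|S_i\|^4\le\Big(\frac1L\sum_i\|S_i\|^r\Big)^{4/r}
\le C_q^4L^{-4/r}\,\E_\sigma\Big\|\sum_i\sigma_iS_i\Big\|^4 .
\]
Taking expectations gives $\omega(1/L)\le C_qL^{-1/r}$. With
$L=\lfloor1/s\rfloor$ we obtain $\omega(s)\le\min\{1,C_q(2s)^{1/r}\}$. Therefore
$I\le r+r\log C_q+\log2\le3q(1+\log C_q)$.
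\end{proof}

\section{The heat flow and regular weights}\label{sec:heat}

In this section and in Section \ref{sec:proof}, the functions
$u,g_1,\dots,g_n:\Omega\to X$ satisfy $\E u=0$ and $\partial_jg_j=\partial_ju$. We
put
\[
N(y)=\Big(\E_\delta\Big\|\sum_j\delta_jg_j(y)\Big\|^p\Big)^{1/p}.
\]

For $0<t\le\frac12$ let $\eta_1,\dots,\eta_n$ be independent $\{0,1\}$-valued
variables of mean $t$. Let $y^\eta$ be $y$ with the coordinates $\{j:\eta_j=1\}$
flipped. Differentiating the law of $\eta$ gives
\[
\frac d{dt}\E_\eta u(y^\eta)=\frac1{t(1-t)}\sum_j\E_\eta\big[(\eta_j-t)u(y^\eta)\big].
\]
Since $u-g_j$ does not depend on the $j$th coordinate, we may replace $u$ by $g_j$
in the $j$th term. Integration gives the formula of \cite{IvHV,IV}:
\begin{equation}\label{heat}
u(y)=-\int_0^{1/2}\E_\eta\Big[\sum_j(\eta_j-t)g_j(y^\eta)\Big]\frac{dt}{t(1-t)} .
\end{equation}
If $y$ is uniform, then $w=y^\eta$ is uniform and independent of $\eta$. By Lemma
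\ref{convex} with $s=1$,
\begin{equation}\label{contr}
\Big(\E_\eta\Big\|\sum_j(\eta_j-t)g_j(w)\Big\|^p\Big)^{1/p}\le N(w).
\end{equation}

We record two consequences. First, the expectation in \eqref{heat}, as a function of
$y$, has $L_p$ norm at most $\|N\|_p$. Its norm is also at most
$2t(1-t)\sum_j\|g_j\|_p\le2nt(1-t)\|N\|_p$. Splitting the integral at $t=1/(2n)$,
we get for every Banach space
\begin{equation}\label{logn}
\|u\|_p\le\big(1+\log(2n-1)\big)\|N\|_p\le(\log n+2)\|N\|_p .
\end{equation}
Second, let $p\le4$. By Lemma \ref{convex} with $s=2t$ and Kahane's inequality, the
left side of \eqref{contr} is at most $C\omega(2t)N(w)$. Hence
\begin{equation}\label{smallp}
\|u\|_p\le CI\,\|N\|_p\qquad(1\le p\le4).
\end{equation}

Call $h:\Omega\to(0,\infty)$ \emph{regular} if $h(y^j)\le16\,h(y)$ for all $y$ and
$j$.

\begin{prop}\label{smooth}
If $p\ge4$ and $h$ is regular, then
\[
\sum_yh(y)\|u(y)\|\le(16+2I)\,|h|_{p'}\,|N|_p .
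\]
\end{prop}

\begin{proof}
Fix $w\in\Omega$ and $t$. Put $x_j=g_j(w)$ and $G(\eta)=h(w^\eta)$; norms of $G$
refer to the law of $\eta$. We claim that
\begin{equation}\label{claim}
\E_\eta\Big[G\,\Big\|\sum_j(\eta_j-t)x_j\Big\|\Big]\le\gamma(t)\|G\|_{p'}N(w),
\end{equation}
where $\gamma(t)=1$ for $t>1/32$ and $\gamma(t)=\omega(32t)+2e\sqrt{32t}$ for
$t\le1/32$.

For $t>1/32$ this follows from H\"older's inequality and \eqref{contr}. Now let
$s=32t\le1$. Let $Q$ be the probability measure with density $G/\|G\|_1$ with
respect to the law of $\eta$, and put
$t_j=Q(\eta_j=1\mid\eta_1,\dots,\eta_{j-1})$. Regularity gives
$t_j/(1-t_j)\le16t/(1-t)$, so $t_j\le16t=s/2$. Under $Q$, the variables
$\eta_j-t_j$ satisfy the hypotheses of Lemma \ref{convex}. Since $p\ge4$,
\begin{equation}\label{mart}
\E_Q\Big\|\sum_j(\eta_j-t_j)x_j\Big\|\le\omega(s)N(w).
\end{equation}

The function $k(a)=a\log\frac at+(1-a)\log\frac{1-a}{1-t}$ has $k(t)=k'(t)=0$, and
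$k''\ge2/s$ on $(0,s/2]$. Thus $(t_j-t)^2\le s\,k(t_j)$. Put
$\Lambda=\|G\|_{p'}/\|G\|_1\ge1$. The chain rule for relative entropy and Jensen's
inequality give
\[
\sum_j\E_Qk(t_j)=\E_Q\log\frac G{\|G\|_1}
\le\frac1{p'-1}\log\E_Q\Big(\frac G{\|G\|_1}\Big)^{p'-1}=p\log\Lambda .
\]
So $\E_Q\sum_j(t_j-t)^2\le sp\log\Lambda$, and Lemma \ref{riesz}(b) yields
\begin{equation}\label{drift}
\E_Q\Big\|\sum_j(t_j-t)x_j\Big\|\le e\big(s+\sqrt{s\log\Lambda}\big)N(w)
\le2e\sqrt s\,\Lambda N(w).
\end{equation}
Adding \eqref{mart} and \eqref{drift} and multiplying by $\|G\|_1$ proves
\eqref{claim}.

Take norms in \eqref{heat}, multiply by $h(y)$, sum over $y$, and substitute
$w=y^\eta$. Since $\sum_w\E_\eta h(w^\eta)^{p'}=|h|_{p'}^{p'}$, inequality
\eqref{claim} and H\"older's inequality in $w$ give
\[
\sum_yh(y)\|u(y)\|\le|h|_{p'}|N|_p\int_0^{1/2}\frac{\gamma(t)\,dt}{t(1-t)} .
\]
The integral is at most $\log31+\frac{32}{31}(I+4e)\le16+2I$.
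\end{proof}

\section{Transport to a regular measure}\label{sec:transport}

Let $d$ be the Hamming distance on $\Omega$. Write
$[y,z]=\{w:d(y,w)+d(w,z)=d(y,z)\}$ for the subcube spanned by $y$ and $z$. We
identify measures with their mass functions.

A regular function $\psi$ satisfies $\psi(z)\ge16^{-d(y,z)}\psi(y)$ for all $y,z$.
Write $y\preceq z$ if equality holds. The chain of inequalities
$\psi(z)\ge16^{-d(w,z)}\psi(w)\ge16^{-d(y,w)-d(w,z)}\psi(y)$ and the triangle
inequality show that
\begin{equation}\label{order}
y\preceq w\preceq z\quad\Longleftrightarrow\quad
y\preceq z\ \text{ and }\ w\in[y,z].
\end{equation}

\begin{lem}\label{coupling}
For every probability measure $\rho$ on $\Omega$ there are a regular probability
measure $\psi$ and a coupling $\pi$ of $\rho$ and $\psi$ with the following
properties.
\begin{enumerate}[\rm(a)]
\item If $\pi(y,z)>0$, then $y\preceq z$.
\item For each $w$, the restriction of $\pi$ to
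$\mathcal R_w=\{y:y\preceq w\}\times\{z:w\preceq z\}$ is a function of $y$ times a
function of $z$.
\item If $y\preceq w\preceq z$, then $\pi(y,z)\le16^{-d(w,z)}\pi(y,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Among probability measures $\pi$ on $\Omega^2$ with first marginal $\rho$, minimize
\[
\sum_z\psi(z)\log\psi(z)+(\log16)\sum_{y,z}\pi(y,z)\,d(y,z),
\]
where $\psi$ is the second marginal of $\pi$. A minimizer exists by compactness.
Suppose $\pi(y,z)>0$, and move a small mass from $(y,z)$ to any other pair
$(y,z')$. The derivative of $a\log a$ at $0$ is $-\infty$, so minimality forces
$\psi(z')>0$. It then gives
\[
16^{d(y,z)}\psi(z)\le16^{d(y,z')}\psi(z').
\]
Thus $\psi>0$ everywhere, and every $z$ has some $y$ with $\pi(y,z)>0$. Taking
$z'=z^j$ shows that $\psi$ is regular. Taking $z'=y$ gives (a).

Now keep $\psi$ fixed. Among the couplings of $\rho$ and $\psi$ that satisfy (a),
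choose $\pi$ with maximal Shannon entropy. By \eqref{order}, every pair in
$\mathcal R_w$ satisfies $y\preceq z$. If $\pi(\mathcal R_w)>0$, replace
$\pi|_{\mathcal R_w}$ by the product measure with the same row and column sums.
This preserves (a) and both marginals. It strictly increases the entropy unless
$\pi|_{\mathcal R_w}$ was already a product. This proves (b).

Let $y\preceq w\preceq z$. By (b), $\pi(y,z)\pi(y',w)=\pi(y,w)\pi(y',z)$ for every
$y'\preceq w$. Summing over these $y'$ and using (a), we get
$\pi(y,z)\psi(w)\le\pi(y,w)\psi(z)$. This is (c).
\end{proof}

Let $(Y,Z)$ have law $\pi$ and put $D=d(Y,Z)$. List the coordinates in which $Y$
and $Z$ differ in a uniformly random order $J_1,\dots,J_D$. Put $W_0=Y$ and
$W_k=(W_{k-1})^{J_k}$, so that $W_D=Z$. For $y,w$ with $d(y,w)=k$ let
\[
A_{y,w}=\{Y=y,\ D\ge k,\ W_k=w\}.
\]
Then
\begin{equation}\label{law}
\PP(A_{y,w},\,Z=z)=\pi(y,z)\binom{d(y,z)}k^{-1}\qquad\text{if }w\in[y,z],
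\end{equation}
and this probability is $0$ if $w\notin[y,z]$.

The next lemma says that the geodesics do not crowd through small sets.

\begin{lem}\label{spread}
For every probability measure $\nu$ on $\Omega$ and every $k\ge0$,
\[
\E\bigg[\one_{\{D\ge k\}}\Big(\frac{\nu(W_k)}{\rho(Y)}\Big)^{1/4}\bigg]\le2^{-k}.
\]
\end{lem}

\begin{proof}
Consider the quadruples $(y,w,v,z)$ with $y\preceq z$, $w\in[y,z]$, $d(y,w)=k$ and
$v=ywz$ (coordinatewise product). Thus $v$ is the point of $[y,z]$ opposite to $w$,
and $d(v,z)=k$. Any three entries of a quadruple determine the fourth. Give each
quadruple the mass $P$ in \eqref{law}. Write $P_W,P_{YW}$, and so on, for the
marginals of this subprobability measure. Note that $P_Y\le\rho$ and $P_Z\le\psi$.

Fix $w$. By \eqref{order}, the pairs $(y,z)$ that occur form the product set
$\{y\preceq w:d(y,w)=k\}\times\{z:w\preceq z\}$. On this set
$P=\pi(y,z)/\binom{k+d(w,z)}k$, which by Lemma \ref{coupling}(b) is a function of
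$y$ times a function of $z$. Similarly, for fixed $v$ the pairs that occur form
$\{y:y\preceq v\}\times\{z:v\preceq z,\ d(v,z)=k\}$, and there
$P=\pi(y,z)/\binom{k+d(y,v)}k$ is again a product. Consequently
\begin{equation}\label{markov}
P_{YW}(y,w)P_{WZ}(w,z)=P\cdot P_W(w),\qquad
P_{YV}(y,v)P_{VZ}(v,z)=P\cdot P_V(v).
\end{equation}

On the quadruples with $P>0$ define
\[
R_1=\frac{P_{YW}(y,w)P_{YV}(y,v)}{\rho(y)\,P},\quad
R_2=\frac{P_{WZ}(w,z)P_{VZ}(v,z)}{\psi(z)\,P},\quad
R_3=\frac{\psi(v)}{P_V(v)},\quad
R_4=\frac{\nu(w)}{P_W(w)}.
\]
Since $(y,w,v)$ determines $z$, we have
$\sum PR_1\le\sum_{y:\rho(y)>0}P_Y(y)^2/\rho(y)\le1$. In the same way
$\sum PR_2\le1$. Clearly $\sum PR_3\le1$ and $\sum PR_4\le1$. By \eqref{markov} and
$v\preceq z$,
\[
R_1R_2R_3R_4=\frac{\psi(v)}{\psi(z)}\cdot\frac{\nu(w)}{\rho(y)}
=16^k\,\frac{\nu(w)}{\rho(y)} .
\]
H\"older's inequality gives $\sum P\,(R_1R_2R_3R_4)^{1/4}\le1$, which is the
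assertion.
\end{proof}

We also need to know that no single direction is likely to be the next step.

\begin{lem}\label{next}
If $d(y,w)=k$ and $\PP(A_{y,w})>0$, then for every $j$,
\[
\PP\big(D>k,\ J_{k+1}=j\mid A_{y,w}\big)\le
\frac1{16}\,\E\Big[\frac1{D+1}\Bigm|A_{y,w}\Big].
\]
\end{lem}

\begin{proof}
We may assume $w_j=y_j$, since otherwise the left side is $0$. An endpoint $z$
contributes to the left side only if $\pi(y,z)>0$, $w\in[y,z]$ and $z_j\ne y_j$.
For such $z$ we have $y\preceq z^j\preceq z$ and $w\in[y,z^j]$. Put $l=d(y,z)$. By
\eqref{law} and Lemma \ref{coupling}(c),
\[
\PP(A_{y,w},\,Z=z,\,J_{k+1}=j)=\frac{\pi(y,z)}{(l-k)\binom lk}
\le\frac{\pi(y,z^j)}{16\,l\binom{l-1}k}
=\frac{\PP(A_{y,w},\,Z=z^j)}{16\,(d(y,z^j)+1)} .
\]
Sum over $z$, using that $z\mapsto z^j$ is injective.
\end{proof}

\section{Proof of Theorem \ref{cube}}\label{sec:proof}

By \eqref{smallp} and Lemma \ref{cotype} we may assume $p\ge4$. We may also assume
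$\E u=0$ and $\sum_y\|u(y)\|^p=1$; in particular $N\not\equiv0$. Apply Section
\ref{sec:transport} to $\rho(y)=\|u(y)\|^p$.

Put $V_k=\one_{\{D\ge k\}}N(W_k)\rho(Y)^{-1/p}$. Lemma \ref{spread} with
$\nu=N^p/|N|_p^p$ gives $\E V_k^{p/4}\le2^{-k}|N|_p^{p/4}$. Since $p\ge4$,
\begin{equation}\label{V}
\E V_k\le16^{-k/p}|N|_p,\qquad
\E\max_kV_k\le\Big(\sum_{k\ge0}\E V_k^{p/4}\Big)^{4/p}\le2|N|_p .
\end{equation}

Let $\Gamma=\{y:\psi(y)\le p\,\rho(y)\}$, so that $\rho(\Gamma)\ge1-1/p$. For
$y\in\Gamma$ choose $\ell_y\in X^*$ with $\ell_y(u(y))=1$ and
$\|\ell_y\|=\rho(y)^{-1/p}$. For $y\notin\Gamma$ put $\ell_y=0$.

The hypothesis $\partial_jg_j=\partial_ju$ says that
$u(w)-u(w^j)=g_j(w)-g_j(w^j)$. Summing along the geodesic, we get
\[
u(Y)=u(Z)+\Sigma_{\rm out}-\Sigma_{\rm in},\qquad
\Sigma_{\rm out}=\sum_{k=0}^{D-1}g_{J_{k+1}}(W_k),\qquad
\Sigma_{\rm in}=\sum_{k=1}^Dg_{J_k}(W_k).
\]
Therefore
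\begin{equation}\label{three}
1-\frac1p\le\E\,\ell_Y(u(Y))\le
|\E\,\ell_Y(u(Z))|+|\E\,\ell_Y(\Sigma_{\rm out})|+|\E\,\ell_Y(\Sigma_{\rm in})| .
\end{equation}
We estimate the three terms, using twice that $e^{-1/p}\le p/(p+1)$.

\medskip\noindent\emph{The endpoint.}
If $Y\in\Gamma$, then $\psi(Z)\le\psi(Y)\le p\,\rho(Y)$. So in all cases
$\|\ell_Y\|\le p^{1/p}\psi(Z)^{-1/p}\le2\psi(Z)^{-1/p}$. The weight $h=\psi^{1/p'}$
is regular and $|h|_{p'}=1$. By Proposition \ref{smooth},
\begin{equation}\label{end}
|\E\,\ell_Y(u(Z))|\le2\sum_zh(z)\|u(z)\|\le(32+4I)|N|_p .
\end{equation}

\medskip\noindent\emph{Outgoing edges.}
Fix $k\ge0$ and condition on an event $A_{y,w}$ with $d(y,w)=k$. Both $\ell_Y$ and
$V_k$ are constant on this event. Apply Lemma \ref{riesz}(c) to $x_j=g_j(w)$ and
$a_j=\PP(D>k,\,J_{k+1}=j\mid A_{y,w})$, with $\theta$ given by Lemma \ref{next}.
Averaging over $(y,w)$, we get
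\[
\big|\E\big[\one_{\{D>k\}}\,\ell_Y(g_{J_{k+1}}(W_k))\big]\big|
\le e\,\E\Big[V_k\Big(\frac1{16(D+1)}+\frac1p\Big)\Big].
\]
We have $\sum_kV_k\le(D+1)\max_kV_k$ and $\sum_{k\ge0}16^{-k/p}\le p+1$. Summing
over $k$ and using \eqref{V} gives
\begin{equation}\label{out}
|\E\,\ell_Y(\Sigma_{\rm out})|\le e\Big(\frac18+\frac{p+1}p\Big)|N|_p\le4|N|_p .
\end{equation}

\medskip\noindent\emph{Incoming edges.}
Fix $k\ge1$. Given $A_{y,w}$ with $d(y,w)=k$, the index $J_k$ is uniform on the $k$
coordinates in which $y$ and $w$ differ. By Lemma \ref{riesz}(a) and \eqref{V},
\[
\big|\E\big[\one_{\{D\ge k\}}\,\ell_Y(g_{J_k}(W_k))\big]\big|
\le\frac{2^{k/p}}k\,\E V_k\le\frac{8^{-k/p}}k|N|_p
\le\frac1k\Big(\frac p{p+1}\Big)^k|N|_p .
\]
Summing over $k\ge1$ gives
\begin{equation}\label{in}
|\E\,\ell_Y(\Sigma_{\rm in})|\le\log(p+1)\,|N|_p .
\end{equation}

\medskip
Insert \eqref{end}, \eqref{out} and \eqref{in} into \eqref{three}. By our
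normalization $|N|_p=\|N\|_p/\|u\|_p$. For $p\ge4$ we obtain
\[
\|u\|_p\le\frac p{p-1}\big(\log(p+1)+36+4I\big)\|N\|_p\le(\log p+49+6I)\|N\|_p .
\]
Since $I\le3\kappa(X)$ and $\kappa(X)\ge2$, this proves (a).

If $g_j=\partial_ju$, then $g_j(w^j)=-g_j(w)$, and so
$\Sigma_{\rm in}=-\Sigma_{\rm out}$. We may then use \eqref{out} in place of
\eqref{in}, which gives $\|u\|_p\le\frac43(40+4I)\|N\|_p$. This proves (b). \qed

\section{Proof of Theorem \ref{main}}

\subsection*{Proof of (i)}
We use the identity behind the $L_1$ estimate of \cite{JLZZ}. Since the averaging
operators commute with translations,
$\cE f(v+e_j)-\cE f(v-e_j)=\cE_jb_j(v)$ for all $v$. Taking $v=x+\eps-\eps_je_j$
gives
\begin{equation}\label{trap}
\cE f(x+\eps)-\cE f(x+\eps^j)=\frac{\eps_j}2\big(b_j(x+\eps)+b_j(x+\eps^j)\big).
\end{equation}
Fix $x$ and put
\[
u(\eps)=H_f(x,\eps),\qquad
g_j(\eps)=\frac{\eps_j}2\big(b_j(x+\eps)+b_j(x-\eps)\big).
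\]
Subtracting \eqref{trap} for $-\eps$ from \eqref{trap} for $\eps$ shows that
$\partial_ju=\partial_jg_j$. Also $\E u=0$, because $u$ is odd. Apply Theorem
\ref{cube}(a) or \eqref{logn}, raise to the power $p$, and average over $x$. This
gives
\[
\|H_f\|_p\le\min\{\log p+C\kappa(X),\ \log n+2\}\,
\Big\|\sum_j\delta_j\eps_j\frac{b_j(x+\eps)+b_j(x-\eps)}2\Big\|_p .
\]
For fixed $\eps$, the signs $\delta_j\eps_j$ are independent and uniform, and the
points $x\pm\eps$ are uniform. By the triangle inequality, the last norm is at most
$\|B_f\|_p$. \qed

\subsection*{The example}
Let $m\notin\{1,2,4\}$. The orbits of $a\mapsto a+2$ in $\Z_m$ have a common length
$L\ge3$. Along each orbit write the pattern $-1,0,1$ exactly $\lfloor L/3\rfloor$
times, and fill the remaining places with $1$. This defines
$\chi:\Z_m\to\{-1,0,1\}$. The set $A=\{\chi=0\}$ has density
$\lfloor L/3\rfloor/L\ge1/5$, and $\chi(a\pm2)=\pm1$ for $a\in A$. In particular,
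for no $a\in\Z_m$ are $\chi(a-1)$ and $\chi(a+1)$ both zero.

For an integer $r\ge1$ define on $\Z_m^{8r}$
\[
S_\pm(x)=\#\{j:\chi(x_j)=\pm1\},\qquad
\varphi(k)=\sum_{i=1}^{\min\{k,r\}}\frac1i,\qquad
f=\varphi(S_+)-\varphi(S_-).
\]
Then $|f(x+e_j)-f(x)|\le2$. Let $\beta$ be binomial with parameters $8r$ and
$\frac12$. Hoeffding's inequality gives $\PP(\beta\le2r)\le e^{-r}$.

We first bound $B_f$. We have
$b_j(x)=\E_\delta[\delta_j(f(x+\delta)-f(x+\delta^j))]$. For $F=\varphi(S_+)$,
symmetry gives
\[
\sum_j\E|F(x+\delta)-F(x+\delta^j)|=2\,\E\sum_j\big(F(x+\delta)-F(x+\delta^j)\big)_+ .
\]
Put $S=S_+(x+\delta)$. The $j$th term on the right is nonzero only if
$1\le S\le r$ and $\chi(x_j+\delta_j)=1$, and it then equals $1/S$. There are at
most $S$ such $j$, so the right side is at most $2\PP(S_+(x+\delta)\le r)$. The same
holds for $S_-$. The variable $S_+(x+\delta)+S_-(x+\delta)$ stochastically dominates
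$\beta$, so the two events $\{S_\pm(x+\delta)\le r\}$ occur together with
probability at most $e^{-r}$. Hence
\begin{equation}\label{B}
|B_f(x,\eps)|\le\sum_j|b_j(x)|\le2(1+e^{-r})\qquad\text{for all }x,\eps .
\end{equation}

Next let $x\in A^{8r}$ and $\eps=(1,\dots,1)$. At the random point $x+\eps+\delta$
we have $S_-=0$, and $S_+$ has the law of $\beta$. At $x-\eps+\delta$ the roles are
reversed. Thus
\begin{equation}\label{H}
H_f(x,\eps)=2\,\E\varphi(\beta)\ge2(1-e^{-r})\log r
\end{equation}
on a set of pairs $(x,\eps)$ of measure at least $10^{-8r}$.

For $n\ge8r$ we regard $f$ as a function on $\Z_m^n$ that depends only on the first
$8r$ coordinates. This changes neither side of \eqref{weak} or \eqref{strong}.

\subsection*{Proof of (ii)}
It suffices to treat $X=\R$. Let $r=\lfloor M/(8\log M)\rfloor$, so that $8r\le n$.
If $r=0$, the claimed lower bound is negative. Suppose $r\ge1$. By \eqref{B}, the
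factor multiplying $\tilde c$ in \eqref{weak} is at most
$2(1+e^{-r})(8r+1)^{1/p}\le2(1+e^{-r})2^{8r/p}$. With \eqref{H} this gives
\[
\tilde c_p^{\,m,n}(\R)\ge20^{-8r/p}\,\frac{1-e^{-r}}{1+e^{-r}}\,\log r
\ge\Big(1-\frac{24r}p-2e^{-r}\Big)\log r\ge\log r-4 .
\]
The last step uses $r\log r\le M/8\le p/8$ and $2e^{-r}\log r\le1$. Since
$r\ge M/(16\log M)$ and $4+\log16<7$, the claim follows. \qed

\subsection*{Proof of (iii)}
We may assume $n\ge8$. Let $r=\lfloor n/8\rfloor$ and define
$F:\Z_m^n\to\ell_\infty(\Z_m^n\times\Omega)$ by
$F(x)=(f(a+\sigma x))_{(a,\sigma)}$, where $\sigma x$ is the coordinatewise
product. The $(a,\sigma)$ coordinates of $H_F(x,\eps)$ and $B_F(x,\eps)$ are
$H_f(a+\sigma x,\sigma\eps)$ and $B_f(a+\sigma x,\sigma\eps)$. So for every
$(x,\eps)$ we have $\|H_F(x,\eps)\|=\max|H_f|$ and $\|B_F(x,\eps)\|=\max|B_f|$. By
\eqref{B}, \eqref{H} and the Maurey--Pisier theorem,
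\[
c_p^{m,n}(X)\ge(1-2e^{-r})\log r\ge\log n-C .
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
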